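\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Approximate Triangle Counting via Color Sums\\ and Fast Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number $T$ of triangles in an $n$-vertex graph can be approximated within a factor $1\pm\epsilon$ in time $\tO(n^\omega/T^{\omega-2})\cdot\mathrm{poly}(1/\epsilon)$ [T\v{e}tek, ICALP 2022]. The known proofs find the vertices that lie in many triangles, treat them separately, and recurse on a sample of the rest. Is any of this necessary? We show that it is not. Color the vertices at random by residues modulo $k$, and count only the triangles whose colors have a prescribed sum. These triangles form a pairwise independent sample, and $O(k^2)$ products of matrices of order $\lceil n/k\rceil$ count them. This proves T\v{e}tek's theorem with expected time $\tO(n^\omega/(\epsilon^2T)^{\omega-2})$, which is the original bound without its second term. The versions for additive error and for sparse graphs follow from the same estimator.
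\end{abstract}

\section{Introduction}
Triangle counting is a basic graph problem with two classical solutions. Fast matrix multiplication gives the exact number $T$ of triangles in time $\tO(n^\omega)$ \cite{IR}, where $\omega$ is the matrix multiplication exponent and $\tO$ hides a factor $n^{o(1)}$. Testing random triples of vertices gives a $(1\pm\epsilon)$-approximation in time $O(n^3/(\epsilon^2T))$. T\v{e}tek \cite{Tetek} combined the strengths of the two. His main theorem gives, for every fixed $\delta>0$, a $(1\pm\epsilon)$-approximation with probability at least $2/3$ in expected time
\begin{equation}\label{eq:old}
\tO\Big(\frac{n^\omega}{(\epsilon^2T)^{\omega-2}}+\frac{n^2}{\epsilon^6T^{2/3-\delta}}\Big).
\end{equation}

This paper gives a short proof of that theorem. The earlier proofs sample vertices, so triangles that overlap tend to survive together, and most of the work goes into controlling this correlation. We use a sampling rule under which any two triangles survive independently, even if they share an edge. The analysis needs only the inequalities of Markov and Chebyshev.

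\paragraph{The setting.} The input is a simple undirected graph on the vertex set $\{1,\dots,n\}$. In constant time, the algorithm may do an arithmetic operation, draw a uniform random integer from a range, or test whether two vertices are adjacent. (Adjacency tests are also used in \cite{Tetek}, to check whether a sampled triple is a triangle.) In Section~\ref{sec:sparse}, the algorithm also knows the number $m$ of edges. There it may look up a degree, the $j$-th neighbor of a vertex, or the $i$-th edge in constant time. We assume no preprocessing, so the bounds hold in the sublinear regime too.

\subsection{Our results}
Theorem~\ref{thm:dense} proves \eqref{eq:old} without the second term, which dominates when $\epsilon$ is small. It also covers additive error, the other half of \cite[Theorem~12]{Tetek}. Theorem~\ref{thm:sparse} gives expected time $\tO\big(m^{2\omega/(\omega+1)}/(\epsilon^2T)^{2(\omega-1)/(\omega+1)}\big)$ for sparse graphs. This is the bound of \cite[Theorem~16]{Tetek}, again without its second term. Table~\ref{tab} compares the proofs for dense graphs.

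\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
 & T\v{e}tek \cite{Tetek} & Censor-Hillel et al.\ \cite{CEV24} & This work\\\hline
Finding heavy vertices & yes & yes & no\\
Counting their triangles & yes & yes & no\\
Recursive calls per invocation & 7 & 1 & 0\\
Median amplification & yes & yes & no\\
Geometric search for $T$ & yes & yes & yes\\\hline
\end{tabular}
\caption{Components of the algorithms. A vertex is heavy if it lies in many triangles.}\label{tab}
\end{table}

\subsection{Related work}
\paragraph{Algorithms.} The simplest earlier treatment we know is by Censor-Hillel, Even and Vassilevska Williams \cite{CEV24}, who turn T\v{e}tek's recursion tree into a path. For constant $\epsilon$, they also lower the running time to that of multiplying an $n\times n/T$ matrix by an $n/T\times n$ matrix. We do not reprove this improvement. Their extension to cliques and other problems \cite{CEV25} also relies on finding heavy vertices.

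The closest sampling rule to ours is that of Pagh and Tsourakakis \cite{PT}, who color the vertices at random and keep the monochromatic triangles. Under their rule, triangles that share an edge are still correlated. The ingredients of our rule are classical. A sum of random table entries is a tabulation hash function \cite{CW}, and Pagh \cite{Pagh} uses such sums to sketch matrix products. Estimating the size of a set by hashing goes back to Stockmeyer \cite{Stockmeyer}. Grouping block products by a linear condition on their indices modulo $k$ is the schedule of Cannon's parallel algorithm \cite{Cannon}, of which we in effect run one round. Our contribution is the observation that these ideas together replace the heavy-vertex machinery.

For sparse graphs we follow \cite{Tetek} in using the degree split of Alon, Yuster and Zwick \cite{AYZ}. The two sampling experiments there are variants of those in \cite{KMPT,AKK}. Geometric search for $T$ is standard; see \cite{ELRS,Tetek}.

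\paragraph{Lower bounds.} A constant-factor approximation needs $\Omega(\min(m,m^{3/2}/T))$ queries \cite{ELRS,ER}. The optimality statements in \cite{Tetek} follow from this bound and do not depend on the algorithm.

\paragraph{Fast matrix multiplication.} The only external result our algorithms use is that two $s\times s$ matrices with entries in $\{0,1\}$ can be multiplied over the integers in time $s^{\omega+o(1)}$, where $2\le\omega<3$ \cite{Strassen}.

\subsection{Technical overview}
\paragraph{Dense graphs.} Time $\tO(n^\omega/k^{\omega-2})$ pays for $k^2$ products of matrices of order $n/k$. To find heavy vertices, T\v{e}tek spends this budget on $O(k^2)$ independent random induced subgraphs. One could try to average the rescaled triangle counts of these subgraphs. However, if all triangles share an edge, the standard deviation is still of order $T$. Reducing it by repetition costs a factor $\epsilon^{-2}$, more than the first term of \eqref{eq:old} allows.

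We instead split the vertices into $k$ random color classes and use the $k^2$ triples of colors $(i,j,\ell)$ with $i+j+\ell\equiv r\pmod k$, for one value $r$. Every pair of colors extends to exactly one such triple. Whatever colors an edge receives, each triangle on it therefore survives with probability $1/k$, as decided by its third vertex. The rescaled count has variance at most $kT$ in every graph, so $k\approx\epsilon^2T$ suffices. To choose $k$, we first find $T$ up to a constant factor with the same estimator.

\paragraph{Sparse graphs.} Triangles with a vertex of small degree are sampled directly. The others lie in a subgraph with few vertices, where we use the dense estimator.

\subsection{Notation}
We write $a\pm b$ for $[a-b,a+b]$ and $d(v)$ for the degree of $v$. For vertex sets $I$ and $J$, let $M_{IJ}$ be the submatrix of the adjacency matrix with rows $I$ and columns $J$. A time bound smaller than $1$ is read as $1$.

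For $\lambda>0$, a \emph{$\lambda$-estimate} of a number $a\ge0$ is a nonnegative random variable with mean $a$ and variance at most $\lambda a$. The sum of independent $\lambda$-estimates of $a$ and $b$ is a $\lambda$-estimate of $a+b$.

\section{Triangle counting in dense graphs}\label{sec:dense}
We first show how to compute a $\lambda$-estimate of $T$ for any given $\lambda$, and then how to choose $\lambda$.

\subsection{Sampling by color sums}

\begin{algorithm}[H]
Choose $r$ and a color $c(v)$ for each vertex $v$, all independent and uniform in $\mathbb{Z}_k$\;
Cut each color class into \emph{blocks} of $s=\lceil n/k\rceil$ vertices and at most one smaller block; write $c(I)$ for the color of block $I$\;
$Z\gets\frac16\sum\tr(M_{IJ}M_{JL}M_{LI})$, summed over all ordered triples $(I,J,L)$ of blocks, not necessarily distinct, with $c(I)+c(J)+c(L)=r$\;
\Return{$kZ$}\;
\caption{Estimate $T$, given an integer $1\le k\le n$}\label{alg:color}
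\end{algorithm}

\begin{lemma}\label{lem:color}
The output of Algorithm~\ref{alg:color} has mean $T$ and variance $(k-1)T$. The expected running time is $\tO(n^\omega/k^{\omega-2})$.
\end{lemma}
\begin{proof}
Call a triangle \emph{selected} if its three colors sum to $r$. The trace of $M_{IJ}M_{JL}M_{LI}$ counts the triples in $I\times J\times L$ that form a triangle. Each triangle has six orderings, so $Z$ is the number of selected triangles.

Each triangle is selected with probability $1/k$. Given two distinct triangles, take a vertex $v$ of the first that is not in the second, and fix $r$ and all colors except $c(v)$. This decides whether the second triangle is selected, while exactly one of the $k$ values of $c(v)$ selects the first. The two events are thus independent. Hence
\[
E(kZ)=T\qquad\text{and}\qquad \Var(kZ)=k^2\,T\,\frac1k\Big(1-\frac1k\Big)=(k-1)T.
\]

There are at most $n/s\le k$ full blocks and at most $k$ smaller ones, and so at most $8k^3$ triples of blocks. For any fixed coloring, each triple has color sum $r$ with probability $1/k$. The sum defining $Z$ therefore has at most $8k^2$ terms in expectation. To list them, go through the blocks of color $r-c(I)-c(J)$ for each pair $(I,J)$. Each term takes time $\tO(s^\omega)$, including reading the three matrices. Since $s\le2n/k$, the expected time is $\tO(n+k^2(n/k)^\omega)=\tO(n^\omega/k^{\omega-2})$.
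\end{proof}

\subsection{Sampling single triangles}
For $\lambda>n$, testing random triples is already fast enough. We state this standard argument in a form that Section~\ref{sec:sparse} can reuse.

\begin{lemma}\label{lem:single}
Let $F$ be a set of triangles. Suppose that a constant-time experiment outputs at most one triangle, and outputs each $t\in F$ with probability $p_t\ge1/N$. Suppose also that, given $t$, we can test whether $t\in F$ and compute $p_t$ in constant time. Then a $\lambda$-estimate of $|F|$ can be computed in time $O(N/\lambda)$.
\end{lemma}
\begin{proof}
Let $Y=1/p_t$ if the experiment outputs some $t\in F$, and $Y=0$ otherwise. Then $E(Y)=|F|$ and $E(Y^2)=\sum_{t\in F}1/p_t\le N|F|$. Average $\lceil N/\lambda\rceil$ independent copies of $Y$.
\end{proof}

\begin{corollary}\label{cor:dense}
For every $\lambda>0$, a $\lambda$-estimate of $T$ can be computed in expected time $\tO(n^\omega/\lambda^{\omega-2})$.
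\end{corollary}
\begin{proof}
If $\lambda\le n$, use Lemma~\ref{lem:color} with $k=\lceil\lambda\rceil$, so that $k-1\le\lambda\le k$. If $\lambda>n$, apply Lemma~\ref{lem:single} to the experiment that tests three independent uniform vertices. Here $p_t=6/n^3$, so the time is $O(n^3/\lambda)$, and $n^3/\lambda=n^2(n/\lambda)\le n^2(n/\lambda)^{\omega-2}$.
\end{proof}

\subsection{Removing advice}\label{sec:advice}
By Chebyshev's inequality, an $(\epsilon^2T/3)$-estimate lies in $(1\pm\epsilon)T$ with probability at least $2/3$. We would thus be done if the order of magnitude of $T$ were given as advice. We now compute it.

Let $C(\lambda)=\max(1,n^\omega/\lambda^{\omega-2})$ and $\gamma=\omega-2<1$. A $\lambda$-estimate takes expected time $\tO(C(\lambda))$, and
\begin{equation}\label{eq:cost}
C(\lambda')\le x^\gamma\,C(\lambda)\qquad\text{whenever } x\ge1 \text{ and } \lambda'\ge\lambda/x.
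\end{equation}

\begin{algorithm}[H]
$K\gets n^3$\;
\While{$K>B$ \textup{and a fresh $K$-estimate of $T$ is less than $K$}}{$K\gets K/2$\;}
\Return{$K$}\;
\caption{Find the order of magnitude of $\max(T,B)$, given $1\le B\le n^3$}\label{alg:search}
\end{algorithm}

\begin{lemma}\label{lem:search}
Let $K$ be the output of Algorithm~\ref{alg:search}, let $\tau=\max(T,B)$, and let $R=\max(K/\tau,\tau/K)$. Then $P(R>x)\le10/x$ for all $x\ge1$, and $E(R^\gamma)=O(1)$. The expected running time is $\tO(C(\tau))$.
\end{lemma}
\begin{proof}
Call the numbers $n^3/2^i$, $i\ge0$, \emph{guesses}. Think of an independent $\lambda$-estimate $X_\lambda$ as drawn in advance for each guess $\lambda$. We may assume $x\ge10$.

If $K>x\tau$, then $K>B$, so the loop ended because $X_K\ge K$. By Markov's inequality and a union bound over the guesses, this has probability at most $\sum_{\lambda>x\tau}T/\lambda\le2/x$.

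We always have $K>B/2$, so $K<\tau/x$ is possible only if $\tau=T$. In that case, let $\lambda$ be the guess in $[T/x,2T/x)$. The loop continues past this guess only if $X_\lambda<\lambda\le T/2$. By Chebyshev's inequality, this has probability at most $\lambda T/(T/2)^2\le8/x$. The tail bound follows. Since $\gamma<1$, it gives
\[
E(R^\gamma)\le1+\sum_{j\ge0}2^{(j+1)\gamma}\,P(R>2^j)=O(1).
\]

Whether the algorithm computes $X_\lambda$ depends only on the earlier estimates. Its expected time is therefore $\tO(E(\sum_\lambda C(\lambda)))$, where the sum is over the guesses it tries. There are $O(\log n)$ of them, and each is at least $K\ge\tau/R$. By \eqref{eq:cost}, each term is at most $R^\gamma C(\tau)$, so the expected time is $\tO(C(\tau))$.
\end{proof}

\begin{theorem}\label{thm:dense}
There is an algorithm that, given $\epsilon>0$ (respectively $A>0$), returns a number in $(1\pm\epsilon)T$ (respectively $T\pm A$) with probability at least $2/3$. Its expected running time is
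\[
\tO\bigg(\frac{n^\omega}{(\epsilon^2\max(T,1))^{\omega-2}}\bigg),\qquad\text{respectively}\qquad
\tO\bigg(\frac{n^\omega}{(A^2/\max(T,A))^{\omega-2}}\bigg).
\]
\end{theorem}
\begin{proof}
If $\epsilon\ge1$ or $A>n^3$, return $0$. If $A<1$, the claimed bound is at least $n^\omega$, and we count exactly by Algorithm~\ref{alg:color} with $k=1$. Otherwise, compute $K$ by Algorithm~\ref{alg:search} and return a fresh $\lambda$-estimate of $T$, with the following parameters. The quantity $D$ is used only in the analysis.
\[
\begin{array}{llll}
\text{relative error:}\quad & B=1,\quad & \lambda=\epsilon^2K/360,\quad & D=\epsilon\tau;\\[2pt]
\text{additive error:} & B=A, & \lambda=A^2/(360K),\quad & D=A.
\end{array}
\]
In both cases $D\le\tau$, and $\lambda$ is within a factor $R$ of $D^2/(360\tau)$.

By Lemma~\ref{lem:search}, $P(R>60)\le1/6$. Conditioned on any value of $K$ with $R\le60$, the output has mean $T$ and variance at most $\lambda T\le D^2/6$. By Chebyshev's inequality, it then misses $T\pm D$ with probability at most $1/6$. So the output lies in $T\pm D$ with probability at least $2/3$. For relative error, $D=\epsilon T$ unless $T=0$, in which case the output is always $0$.

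By \eqref{eq:cost}, the last estimate takes expected time $\tO(E(R^\gamma)\,C(D^2/\tau))=\tO(C(D^2/\tau))$. The search takes expected time $\tO(C(\tau))$, and $C(\tau)\le C(D^2/\tau)$ because $D\le\tau$. Substituting $D$ and $\tau$ gives the two bounds.
\end{proof}

\begin{remark}
The additive bound in \cite[Theorem~12]{Tetek} is written as
\[
\tO\big(n^\omega/(A^2/\tilde T)^{\omega-2}+T^{16/3+\delta}n^2/A^6\big),
\]
where $\tilde T$ is the algorithm's guess for $T$. If some $\tilde T\ge T$ is supplied, Corollary~\ref{cor:dense} with $\lambda=A^2/(3\tilde T)$ achieves the first term alone. Without advice, Theorem~\ref{thm:dense} achieves it with $\tilde T=\max(T,A)$, which is $T$ whenever $A\le T$.

One cannot have $\tilde T=T$ for all $A$ unless $\omega=2$, in which case the choice does not matter. To see this, take a triangle and a disjoint complete bipartite graph with sides of size $h$, and let $A=h/2$. The bound with $\tilde T=T=1$ would be $\tO(n^{4-\omega})$. In the manner of \cite{ELRS}, replace two random disjoint edges $uv,u'v'$ of the bipartite graph, with $u,u'$ on the same side, by $uu',vv'$. For $h>4$ this creates $2h-4>2A$ triangles, but it changes the answer to any fixed query with probability $O(1/n^2)$. A correct algorithm thus needs expected time $\Omega(n^2)$ on the original graph.
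\end{remark}

\section{Triangle counting in sparse graphs}\label{sec:sparse}
Only the estimator has to change. Assume $m\ge1$, and put $\beta=2(\omega-1)/(\omega+1)$. Note that $0<\beta<1$.

\begin{lemma}\label{lem:sparse}
For every $\lambda>0$, a $\lambda$-estimate of $T$ can be computed in expected time $\tO(m(\sqrt m/\lambda)^\beta)$.
\end{lemma}
\begin{proof}
Write $y=\sqrt m/\lambda$. For a threshold $\theta$ chosen below, let $H$ be the set of vertices of degree greater than $\theta$, so $|H|\le2m/\theta$. Call a triangle \emph{high} if it is contained in $H$, and \emph{low} otherwise. We add independent $\lambda$-estimates of the numbers of low and high triangles.

For the low triangles, pick a uniform edge, orient it at random as $(v,u)$, pick a uniform neighbor $w$ of $v$, and test $uvw$. A low triangle $t$ is found with probability
\[
p_t=\sum_{v\in t}\frac1{m\,d(v)}\ge\frac1{m\theta}.
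\]
Lemma~\ref{lem:single} gives the estimate in time $O(m\theta/\lambda)$. For the high triangles there are two cases.

If $y\ge1$, take $\theta=\sqrt m\,y^{\beta-1}$, so that $m\theta/\lambda=my^\beta$. Find $H$ by scanning the edges in time $\tO(m)$, and apply Corollary~\ref{cor:dense} to the subgraph induced by $H$. This takes expected time $\tO(my^\beta)$, since $m\le my^\beta$ and
\[
\frac{(m/\theta)^\omega}{\lambda^{\omega-2}}=m\,y^{\omega(1-\beta)+\omega-2}=my^\beta.
\]

If $y<1$, take $\theta=\sqrt m$. Pick a uniform edge $uv$ and a uniform endpoint $w$ of a second, independent uniform edge, and test $uvw$. A high triangle $t$ is found with probability
\[
p_t=\sum_{w\in t}\frac{d(w)}{2m^2}\ge m^{-3/2}.
\]
By Lemma~\ref{lem:single}, both estimates take time $O(m^{3/2}/\lambda)$, and $m^{3/2}/\lambda=my\le my^\beta$.
\end{proof}

\begin{theorem}\label{thm:sparse}
There is an algorithm that, given $\epsilon>0$, returns a number in $(1\pm\epsilon)T$ with probability at least $2/3$ in expected time
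\[
\tO\bigg(\frac{m^{2\omega/(\omega+1)}}{(\epsilon^2\max(T,1))^{2(\omega-1)/(\omega+1)}}\bigg).
\]
\end{theorem}
\begin{proof}
For relative error, Section~\ref{sec:advice} uses only that a $\lambda$-estimate takes expected time $\tO(C(\lambda))$, where $C$ satisfies \eqref{eq:cost} for a constant $0\le\gamma<1$. By Lemma~\ref{lem:sparse}, this holds with $C(\lambda)=\max(1,m(\sqrt m/\lambda)^\beta)$ and $\gamma=\beta$. The expected time is then $\tO(C(\epsilon^2\max(T,1)))$. This is the claimed bound, as $1+\beta/2=2\omega/(\omega+1)$.
\end{proof}

\end{document}
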